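\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\leb}{\mathfrak{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the Huesmann--Sturm theorem on optimal allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann and Sturm proved that Lebesgue measure and a stationary point process have a unique equivariant coupling of least cost per unit volume, provided this cost is finite, and that this coupling is a factor allocation. We give a short, self-contained proof. Couplings are treated as bounded densities, so that existence follows from the Banach--Alaoglu theorem. Uniqueness follows from one explicit perturbation, which makes profitable exchanges between all pairs of cells at once. No transport problem on a bounded set has to be solved, and no result from the theory of optimal transport is used. In dimension one, uniqueness needs a condition on the cost, as an example shows.
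\end{abstract}

\maketitle

\section{Introduction and statement of main results}

(a) A \emph{fair allocation} divides $\R^d$ among the points of a point process so that each point receives unit volume; see \cite{HP,HHP}. Huesmann and Sturm \cite{HS} showed that minimizing a transport cost singles out one such allocation. The problem is not a classical one, since the total cost is infinite and the cost per unit volume does not notice changes in a bounded region. Uniqueness can hold only because the competitors are required to commute with translations. The purpose of this paper is to prove their theorem directly in infinite volume.

\medskip
(b) Let $\mu^\bullet\colon\omega\mapsto\mu^\omega$ be an equivariant point process on $\R^d$ of intensity $\beta\le1$ (see Section~\ref{s:pp}). It need not be simple or ergodic. The cost is $c(x,y)=\vartheta(|x-y|)$, where the \emph{scale} $\vartheta\colon\R_+\to\R_+$ is continuous, strictly increasing and unbounded, with $\vartheta(0)=0$. We write $\leb$ for Lebesgue measure and $B_n=[0,2^n)^d$.

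A \emph{semicoupling} of $\leb$ and $\mu^\bullet$ is a random measure $q^\bullet$ on $\R^d\times\R^d$ such that, almost surely, the first marginal of $q^\omega$ is at most $\leb$ and the second is $\mu^\omega$. It is a \emph{coupling} if the first marginal equals $\leb$. It is \emph{equivariant} if $q^{\omega+z}(A+z,B+z)=q^\omega(A,B)$ for all $z\in\R^d$ and all Borel sets $A,B$, and \emph{$\Z^d$-equivariant} if this holds for $z\in\Z^d$. Put
\[
\mathfrak C_\infty(q^\bullet)=\liminf_{n\to\infty}2^{-nd}\,\EE\int_{\R^d\times B_n}c\,dq^\bullet,
\qquad
\cc_n=\inf_{q^\bullet}\,2^{-nd}\,\EE\int c\,dq^\bullet,
\qquad
\cc_\infty=\liminf_{n\to\infty}\cc_n,
\]
where the infimum runs over the semicouplings of $\leb$ and $1_{B_n}\mu^\bullet$. Restriction to $\R^d\times B_n$ shows that $\mathfrak C_\infty(q^\bullet)\ge\cc_\infty$ for every semicoupling of $\leb$ and $\mu^\bullet$. We call $q^\bullet$ \emph{optimal} if equality holds and $q^\bullet$ is $\Z^d$-equivariant.

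Unused volume is sent to a cemetery $\eth$, with $c(x,\eth)=0$ and $\eth+z=\eth$. For a map $T\colon\R^d\to\R^d\cup\{\eth\}$, the measure $(\id,T)_*\leb$ is always understood to be restricted to $\R^d\times\R^d$. The following condition is a restriction only on the line.

\begin{itemize}
\item[(N)] Either $d\ge2$, or $d=1$ and almost surely, for every distance $a>0$ between two points of $\mu^\omega$, the function $r\mapsto\vartheta(r+a)-\vartheta(r)$ is constant on no set of positive Lebesgue measure.
\end{itemize}

\begin{theorem}\label{main}
Assume that $\cc_\infty<\infty$.
\begin{itemize}
\item[(i)] There is an optimal semicoupling $q^\bullet$ which is equivariant and is a measurable function of $\mu^\bullet$. If $\beta=1$, it is a coupling.
\item[(ii)] Under \textup{(N)}, every optimal semicoupling equals $q^\bullet$ almost surely. Moreover, $q^\omega=(\id,T^\omega)_*\leb$ almost surely, where $T^\omega(x)$ is a measurable function of $(\mu^\omega,x)$ with $T^{\omega+z}(x+z)=T^\omega(x)+z$. In particular, $\cc_\infty=\EE\,c(0,T^\bullet(0))$.
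\end{itemize}
\end{theorem}

This is Theorem~1.1 of \cite{HS}, together with the assertions on factor allocations and semicouplings that accompany it. There the infimum defining $\cc_\infty$ is taken over couplings with the whole process. This can only increase the constant, so the hypothesis made there implies ours, and by (i) the two constants agree when $\beta=1$. Also by (i), minimizing $\mathfrak C_\infty$ is the same as attaining $\cc_\infty$.

\medskip
(c) Condition (N) holds for every scale if $d\ge2$. If $d=1$, it holds for every strictly convex or strictly concave scale, and thus for $r^p$ with $p\ne1$. Theorem~1.1 of \cite{HS} is printed without such a condition, and Section~6 of that paper excludes only $\vartheta(r)=r$ on the line. However, the proof of Lemma~6.1 there uses that the functions $c(\cdot,\xi)-c(\cdot,\eta)$ have null level sets, and this is exactly what (N) says. The condition cannot be dropped: Example~\ref{ex} shows that uniqueness is false in $d=1$ for $\vartheta(r)=r$, and also for $\vartheta(r)=\max\{r,r^2/2\}$.

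\medskip
(d) The same argument shows that nearly optimal maps on large boxes agree with $T$ on most of the box. This contains Theorem~1.2 of \cite{HS}; see Remark~\ref{r:HS}.

\begin{theorem}\label{approx}
Assume $\cc_\infty<\infty$ and \textup{(N)}. Let $T_n$ be measurable random maps such that $(\id,T_n^\bullet)_*\leb$ is a semicoupling of $\leb$ and $1_{B_n}\mu^\bullet$ and $2^{-nd}\,\EE\int c(x,T_n^\bullet(x))\,dx\to\cc_\infty$. Then
\[
2^{-nd}\,\EE\,\leb\{x\in B_n: T_n^\bullet(x)\ne T^\bullet(x)\}\longrightarrow0 .
\]
\end{theorem}

The estimates in \cite{HS} that decide when $\cc_\infty$ is finite for a Poisson process are a separate matter and are not treated here.

\medskip
(e) The proof in \cite{HS} has three layers. First, the problem is solved on bounded sets, with uniqueness and measurable dependence of the minimizer. Next, these minimizers are glued along a grid to show that optimal semicouplings are locally optimal, hence cyclically monotone and induced by maps. Finally, an optimal semicoupling is constructed as a vague limit along random boxes, and the factor property is deduced from the convergence of the maps. The extensions to general random measures in \cite{H,HM} also reach uniqueness through bounded sets and local optimality. A recent existence proof by vague limits is given by Huesmann and Wachtel \cite{HW}.

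Several ingredients below are borrowed. Semicouplings, the cemetery, the averaging over positions of a box and the midpoint argument for uniqueness are all in \cite{HS}. The final average over a unit cube appears in \cite{HW}. For the mass transport principle see \cite{BLPS,LT}. The role of null level sets in transport to a discrete measure goes back to Cuesta-Albertos and Tuero-D\'{\i}az \cite{CT}. Working with bounded densities, and showing by a four-point perturbation that every minimizer is extreme, is the strategy of Korman and McCann \cite{KM} for finite measures under a capacity constraint. An equivariant perturbation is used in \cite{DD} to prove monotonicity of optimal matchings on the line.

\medskip
(f) The simplification comes from two observations.
\begin{itemize}
\item If the exchange between two locations and two centers is weighted by the product of the four densities involved, then all exchanges can be made simultaneously. The result is automatically admissible, measurable and equivariant, and the gain is given by an identity (Proposition~\ref{exchange}). This formula, which we have not found in the literature, replaces the first two layers above.
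\item All semicouplings have densities in $[0,1]$ with respect to one fixed measure. Limits can therefore be taken in $L^\infty$, with no topology on the probability space and no disintegration. The factor property is obtained by a conditional expectation.
\end{itemize}

\subsection{Outline}
Section~\ref{s:setup} rewrites the problem in terms of densities. Uniqueness is proved in Section~\ref{s:unique}. Section~\ref{s:exist} proves existence and completes the proofs of both theorems. Section~\ref{s:one} contains the counterexample on the line. Apart from basic measure theory, the only result used is the Banach--Alaoglu theorem.

\section{Set-up and basic concepts}\label{s:setup}

\subsection{Point processes}\label{s:pp}
The group $\R^d$ acts on a probability space $(\Omega,\mathfrak A,\PP)$ by measure-preserving maps $\omega\mapsto\omega+z$. The point process is a measurable family of locally finite counting measures $\mu^\omega$ with $\mu^{\omega+z}(A+z)=\mu^\omega(A)$ and $\EE\mu^\bullet(A)=\beta\leb(A)$. The support $\Xi(\omega)$ of $\mu^\omega$ is countable, and its points are called \emph{centers}. We often omit $\omega$.

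On $X=\Omega\times\R^d\times\R^d$ consider the $\sigma$-finite measure $m$ and the shifts $\tau_z$ given by
\[
m(d\omega,dx,dy)=\PP(d\omega)\,dx\,\mu^\omega(dy),\qquad
\tau_z(\omega,x,y)=(\omega+z,x+z,y+z).
\]
Each $\tau_z$ preserves $m$ and $c$. A function is called \emph{invariant} if it is unchanged when all its arguments are shifted by the same $z\in\Z^d$.

\subsection{Semicouplings as densities}
Let $q^\bullet$ be a semicoupling of $\leb$ and $1_A\mu^\bullet$. It is carried by $\R^d\times\Xi$, and $q(\cdot\times\{\xi\})\le\leb$ for every center $\xi$. Since centers have mass at least one, $q^\omega\le\leb\otimes\mu^\omega$. Thus $\PP(d\omega)\,q^\omega(dx,dy)$ has a density $f\colon X\to[0,1]$ with respect to $m$, and almost surely
\[
q^\omega(dx,dy)=f(\omega,x,y)\,dx\,\mu^\omega(dy).
\]
The conditions on the marginals become
\begin{align}
\int f(x,y)\,\mu(dy)&\le1 &&\text{for a.e. }(\omega,x),\label{m1}\\
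\int f(x,\xi)\,dx&=1_A(\xi) &&\text{for a.e. $\omega$ and all }\xi\in\Xi(\omega).\label{m2}
\end{align}
Conversely, every measurable $f\ge0$ with these properties is at most $1$ a.e.\ and defines a semicoupling.

Let $\K$ be the convex set of those $f$ which satisfy \eqref{m1} and \eqref{m2} with $A=\R^d$, and for which $f\circ\tau_z=f$ a.e.\ for all $z\in\Z^d$. Replacing $f$ by $\inf_{z\in\Z^d}f\circ\tau_z$, we always choose a version that is invariant everywhere. So $\K$ is the set of densities of $\Z^d$-equivariant semicouplings of $\leb$ and $\mu^\bullet$. For $f\ge0$ put
\[
C(f)=\int_{\{y\in B_0\}}c\,f\,dm .
\]
If $f\in\K$ is the density of $q^\bullet$, then $C(f)=\mathfrak C_\infty(q^\bullet)$, because $B_n$ consists of $2^{nd}$ integer translates of $B_0$. Hence $C\ge\cc_\infty$ on $\K$, and $f\in\K$ is optimal if and only if $C(f)=\cc_\infty$.

\subsection{The mass transport principle}
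\begin{lemma}\label{mtp}
Let $\Lambda$ be a measure on $\R^d\times\R^d$ which is invariant under the diagonal action of $\Z^d$. Then $\Lambda(B_0\times\R^d)=\Lambda(\R^d\times U)$ for every translate $U$ of $B_0$.
\end{lemma}

\begin{proof}
The two sides are the sums over $z\in\Z^d$ of the equal numbers $\Lambda(B_0\times(U+z))$ and $\Lambda((B_0-z)\times U)$.
\end{proof}

For $f\in\K$ and $u\in\R^d$, the lemma applied to the $(x,y)$-marginals of $cf\,m$ and $f\,m$ gives
\begin{equation}\label{anchor}
C(f)=\int_{\{x\in B_0\}}cf\,dm=\int_{\{y\in B_0+u\}}cf\,dm,
\qquad
\int_{\{x\in B_0\}}f\,dm=\beta .
\end{equation}
If $\beta=1$, the last identity and invariance force equality in \eqref{m1}. In that case every element of $\K$ defines a coupling.

\section{Uniqueness}\label{s:unique}

Let $f\in\K$. We treat the cemetery as one more center, by setting $\bar\mu=\mu+\delta_\eth$ and $f(x,\eth)=1-\int f(x,y)\,\mu(dy)$. Set $f=0$ on $\R^d$ at those $(\omega,x)$ where \eqref{m1} fails, and discard those $\omega$ for which \eqref{m2} fails. Both exceptional sets are invariant and null. Then $0\le f\le1$ and, without exception,
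\begin{equation}\label{stoch}
\int f(x,y)\,\bar\mu(dy)=1\quad(x\in\R^d),\qquad
\int f(x,\xi)\,dx=1\quad(\xi\in\Xi).
\end{equation}
For $x,x'\in\R^d$ and $y,y'\in\Xi\cup\{\eth\}$ put
\begin{align*}
w&=f(x,y)\,f(x,y')\,f(x',y)\,f(x',y'),\\
\Delta&=c(x,y)+c(x',y')-c(x,y')-c(x',y).
\end{align*}
Thus $\Delta$ is the saving when $x$ and $x'$ trade the centers $y$ and $y'$. The weight $w$ is positive when both locations are shared between these two centers. For a function $F$ of $(\omega,x,x',y,y')$ write
\[
\langle F\rangle=\EE\int_{B_0}\int_{\R^d}\iint F\;\bar\mu(dy')\,\bar\mu(dy)\,dx'\,dx .
\]

\begin{proposition}\label{exchange}
For every $f\in\K$ with $C(f)<\infty$ there is a $g\in\K$ with
\[
C(g)=C(f)-\tfrac14\big\langle w\,|\Delta|\big\rangle .
\]
\end{proposition}

\begin{proof}
Put $s=w\sgn\Delta$, with $\sgn0=0$. This function is invariant, and it changes sign under each of the swaps $x\leftrightarrow x'$ and $y\leftrightarrow y'$. It vanishes if $y=y'$. If $y\ne y'$, then at least one of the two lies in $\Xi$, so $\int f(x',y)f(x',y')\,dx'\le1$ by \eqref{stoch}. Consequently
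\begin{equation}\label{bound}
\iint|s|\,dx'\,\bar\mu(dy')\le f(x,y)\int f(x,y')\,\bar\mu(dy')=f(x,y).
\end{equation}
We define
\[
h(x,y)=\iint s\;dx'\,\bar\mu(dy'),\qquad g=f-h .
\]

\emph{Admissibility.} The function $g$ is invariant, and by \eqref{bound} it is nonnegative, also at $y=\eth$. The antisymmetry of $s$ in $(y,y')$ and in $(x,x')$ gives, respectively,
\[
\int h(x,y)\,\bar\mu(dy)=0\quad(x\in\R^d),\qquad\int h(x,\xi)\,dx=0\quad(\xi\in\Xi).
\]
Here Fubini's theorem applies by \eqref{bound} and \eqref{stoch}. So $g$ satisfies \eqref{stoch}, and its restriction to $X$ belongs to $\K$.

\emph{Cost.} By \eqref{anchor} and \eqref{bound},
\[
\langle c(x,y)\,|s|\rangle\le C(f)<\infty
\qquad\text{and}\qquad
C(f)-C(g)=\langle c(x,y)\,s\rangle .
\]
For invariant $F\ge0$, the number $\langle F\rangle$ is unchanged by the swap $y\leftrightarrow y'$, by Fubini's theorem. It is also unchanged by $x\leftrightarrow x'$, by Lemma~\ref{mtp} applied to the measure with density $(x,x')\mapsto\EE\iint F\,d\bar\mu\,d\bar\mu$. Using this for the positive and negative parts of $c(x,y)\,s$, we obtain
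\[
\langle c(x,y)\,s\rangle=\langle c(x',y')\,s\rangle=-\langle c(x,y')\,s\rangle=-\langle c(x',y)\,s\rangle,
\]
with all integrals absolutely convergent. The sum of these four numbers is $\langle\Delta\,s\rangle=\langle w\,|\Delta|\rangle$.
\end{proof}

\begin{lemma}\label{ties}
Assume \textup{(N)}. Almost surely, for all distinct $y,y'\in\Xi\cup\{\eth\}$, every level set of $\psi=c(\cdot,y)-c(\cdot,y')$ is Lebesgue null.
\end{lemma}

\begin{proof}
Recall that $\vartheta$ is injective. If $y$ or $y'$ is $\eth$, each level set lies in a sphere. So let $y,y'\in\R^d$.

Suppose that $d\ge2$. On a sphere $|x-y|=r$, the value of $\psi(x)$ determines $|x-y'|$. It therefore determines the nonconstant affine function $|x-y|^2-|x-y'|^2$. Thus a level set meets the sphere within a hyperplane, hence in a set of surface measure zero. Now integrate in polar coordinates around $y$.

If $d=1$, then $\psi$ is strictly monotone between $y$ and $y'$. On the two remaining half-lines it equals $\pm(\vartheta(r+a)-\vartheta(r))$, where $a=|y-y'|$ and $r$ is the distance to the nearer of the two points. There (N) applies.
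\end{proof}

\begin{theorem}\label{unique}
Assume $\cc_\infty<\infty$ and \textup{(N)}. If $f\in\K$ is optimal, then the probability measure $f(\omega,x,\cdot)\,\bar\mu^\omega$ is a Dirac mass for a.e.\ $(\omega,x)$. There is at most one optimal $f\in\K$, up to $m$-null sets.
\end{theorem}

\begin{proof}
Proposition~\ref{exchange} gives $\langle w\,|\Delta|\rangle=0$. By invariance, it follows that almost surely, for all $y,y'\in\Xi\cup\{\eth\}$, we have $w\Delta=0$ for a.e.\ $(x,x')\in\R^d\times\R^d$. If $y\ne y'$, then $\Delta=\psi(x)-\psi(x')$ is nonzero for a.e.\ $(x,x')$ by Lemma~\ref{ties}. Hence
\[
0=\iint w\,dx\,dx'=\Big(\int f(x,y)f(x,y')\,dx\Big)^2 .
\]
There are only countably many pairs $y,y'$. So for a.e.\ $(\omega,x)$, at most one $y\in\Xi\cup\{\eth\}$ has $f(x,y)>0$. This is the first claim.

If $f_1$ and $f_2$ are optimal, so is $(f_1+f_2)/2$. The average of two probability measures is a Dirac mass only if they coincide. Hence $f_1=f_2$ a.e.
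\end{proof}

\section{Construction of optimal semicouplings}\label{s:exist}

\subsection{Averaging and weak limits}
By the Banach--Alaoglu theorem, $\{g\in L^\infty(m):0\le g\le1\}$ is weak* compact. Since $m$ is $\sigma$-finite, every measurable $\phi\ge0$ is an increasing limit of nonnegative integrable functions. Therefore, on this compact set,
\begin{equation}\label{lsc}
g\longmapsto\int\phi\,g\,dm\quad\text{is weak* lower semicontinuous.}
\end{equation}

\begin{proposition}\label{limit}
Let $f_n$ be densities of semicouplings of $\leb$ and $1_{B_n}\mu^\bullet$ such that $2^{-nd}\int cf_n\,dm\to\cc_\infty<\infty$, as $n\to\infty$ along some subsequence. Then every weak* cluster point $f$, along that subsequence, of
\[
g_n=2^{-nd}\sum_{z\in B_n\cap\Z^d}f_n\circ\tau_z
\]
is an optimal element of $\K$.
\end{proposition}

\begin{proof}
Every term $f_n\circ\tau_z$ of the average satisfies \eqref{m1}, and has $x$-integral $1$ at each center in $B_0$. So the same is true of $g_n$. Moreover, $C(g_n)=2^{-nd}\int cf_n\,dm\to\cc_\infty$.

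\emph{Invariance.} For a coordinate vector $e$, all terms of $g_n\circ\tau_e-g_n$ cancel except those on two opposite faces of the box. Thus $\|g_n\circ\tau_e-g_n\|_\infty\le2^{-n}$. Composition with $\tau_e$ is weak* continuous, so $f\circ\tau_e=f$ a.e.

\emph{Upper bounds.} We apply \eqref{lsc} three times. With $\phi=c\,1_{B_0}(y)$ it gives $C(f)\le\cc_\infty$. With $\phi$ ranging over the indicator functions of measurable sets of pairs $(\omega,x)$, it gives \eqref{m1}. With $\phi$ ranging over those of sets of pairs $(\omega,y)\in\Omega\times B_0$, it shows that almost surely $\int f(x,\xi)\,dx\le1$ for all centers $\xi\in B_0$.

\emph{No mass is lost.} For $R>0$, the set $D_R=\{y\in B_0,\ |x-y|\le R\}\subset X$ has finite $m$-measure, and Markov's inequality gives
\[
\int_{D_R}g_n\,dm\ge\beta-\frac{C(g_n)}{\vartheta(R)} .
\]
Passing to the cluster point and then letting $R\to\infty$, we get $\int_{\{y\in B_0\}}f\,dm\ge\beta=\EE\mu^\bullet(B_0)$. Hence almost surely $\int f(x,\xi)\,dx=1$ for all centers in $B_0$, and by invariance for all centers. So $f\in\K$ and $C(f)\le\cc_\infty$.
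\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Densities $f_n$ as in Proposition~\ref{limit} exist by the definition of $\cc_\infty$. By compactness we obtain an optimal $f\in\K$. Two further averages give the remaining properties.

First, let $\G=\sigma(\mu^\bullet)\otimes\mathcal B(\R^d\times\R^d)$. The measure $m$ is $\sigma$-finite on $\G$, so $f$ has a conditional expectation $\hat f$ given $\G$. This is a function $\hat f=F(\mu^\omega,x,y)$ with $\int\phi\hat f\,dm=\int\phi f\,dm$ for all $\G$-measurable $\phi\ge0$. For $\hat f$, the left-hand sides of \eqref{m1} and \eqref{m2} depend on $\omega$ only through $\mu^\omega$. These conditions can therefore be tested with such $\phi$, and $\hat f$ inherits them from $f$. It also inherits the cost, and it inherits invariance because the shifts preserve $m$ and $\G$. So $\hat f\in\K$ is optimal.

Second, put
\[
f^*=\int_{B_0}\hat f\circ\tau_u\,du .
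\]
The integrand is jointly measurable in $u$ and $(\mu^\omega,x,y)$. Each $\hat f\circ\tau_u$ lies in $\K$ and is optimal by \eqref{anchor}. By Fubini's theorem, $f^*$ is a $\G$-measurable optimal element of $\K$. The integrand is $\Z^d$-periodic in $u$, so $f^*\circ\tau_z=f^*$ everywhere, for all $z\in\R^d$. Thus $q^\omega=f^*(\omega,\cdot,\cdot)\,\leb\otimes\mu^\omega$ is optimal, equivariant and a measurable function of $\mu^\omega$. For $\beta=1$ it is a coupling, as noted after \eqref{anchor}.

(ii) Uniqueness is Theorem~\ref{unique}. Put $T^\omega(x)=\xi$ if $f^*(\omega,x,\cdot)\,\mu^\omega=\delta_\xi$, and $T^\omega(x)=\eth$ if there is no such $\xi$. This map is equivariant and measurable in $(\mu^\omega,x)$. By Theorem~\ref{unique}, $q^\omega=(\id,T^\omega)_*\leb$ almost surely. Finally, \eqref{anchor} gives $\cc_\infty=\int_{B_0}\EE\,c(x,T^\bullet(x))\,dx$, and by equivariance the integrand does not depend on $x$.
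\end{proof}

\subsection{Convergence of the transport maps}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $f_n$ be the density of $(\id,T_n^\bullet)_*\leb$. By Proposition~\ref{limit} and Theorem~\ref{unique}, the averages $g_n$ have $f^*$ as their only cluster point, so they converge to $f^*$. Let $G_n=\{x\in B_n:T_n(x)=T(x)\ne\eth\}$, and let $\phi$ be the indicator function of $\{x\in B_0,\ y=T^\omega(x)\}$. The equivariance of $T$ gives $\int\phi\,g_n\,dm=2^{-nd}\,\EE\,\leb(G_n)$. By \eqref{lsc} and \eqref{anchor},
\[
\liminf_{n\to\infty}2^{-nd}\,\EE\,\leb(G_n)\ge\int\phi f^*\,dm=\beta .
\]
The sets $\{x\in B_n:T_n(x)\ne\eth\}$ and $\{x\in B_n:T(x)\ne\eth\}$ both contain $G_n$, and both have expected volume at most $\beta2^{nd}$. So each exceeds $G_n$ by expected volume $o(2^{nd})$. Outside these two excesses, $T_n=T$ on $B_n$.
\end{proof}

\begin{remark}\label{r:HS}
Restricting $q^\bullet$ to $\R^d\times B_n$ gives $\cc_n\le\cc_\infty$, and hence $\cc_n\to\cc_\infty$. So Theorem~\ref{approx} applies to the cost-minimizing maps on boxes considered in \cite[Theorem~1.2]{HS}. The random box used there is $B_n+z-v$, with $z\in\Z^d$ fixed and $v$ uniform on $B_n\cap\Z^d$. That theorem asserts that the expected volume of the part of a bounded set $M$ on which the map for this box differs from $T$ tends to zero. It suffices to take $M=B_0+z+k$ with $k\in\Z^d$. By stationarity, the expected volume is then $2^{-nd}\,\EE\,\leb\{x\in B_n+k:T_n(x)\ne T(x)\}$. It tends to zero because $\leb((B_n+k)\setminus B_n)=o(2^{nd})$.
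\end{remark}

\section{Nonuniqueness in dimension one}\label{s:one}

\begin{example}\label{ex}
Let $d=1$, and let $\vartheta$ be any scale with $\vartheta(r)\ge r$ for all $r$ and $\vartheta(r)=r$ on $[0,2]$. Let $\omega$ be a uniformly distributed coset in $\Omega=\R/3\Z$, and put
\[
\mu^\omega=\sum_{t\in\omega}\big(\delta_{t-1/4}+\delta_t+\delta_{t+1/4}\big).
\]
This is a simple equivariant point process of unit intensity. In coordinates centered at each $t\in\omega$, let $T$ send
\[
[-\tfrac32,-\tfrac12)\mapsto-\tfrac14,\qquad[-\tfrac12,\tfrac12)\mapsto0,\qquad[\tfrac12,\tfrac32)\mapsto\tfrac14 .
\]
Let $T'$ agree with $T$, except that $[\frac14,\frac12)\mapsto\frac14$ and $[\frac12,\frac34)\mapsto0$. These maps define two different equivariant couplings.

Put $\rho(x)=\operatorname{dist}(x,\omega)$. Then $c(x,y)\ge|x-y|\ge\rho(x)-\rho(y)$, with equality throughout on the graphs of $T$ and $T'$. Every $f\in\K$ defines a coupling, so Lemma~\ref{mtp} gives
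\[
C(f)\ge\int_{\{y\in B_0\}}\big(\rho(x)-\rho(y)\big)f\,dm
=\EE\int_{B_0}\rho\,d\leb-\EE\int_{B_0}\rho\,d\mu^\bullet=\frac34-\frac16=\frac7{12},
\]
with equality for $T$ and $T'$. In particular $\cc_\infty<\infty$, and by Theorem~\ref{main}(i) we have $\cc_\infty=\min_\K C=7/12$. Both couplings are therefore optimal.
\end{example}

The example shows that (N) cannot be omitted from Theorem~\ref{main}(ii). We do not claim that uniqueness fails whenever (N) does.

\begin{thebibliography}{99}

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9} (1999), 29--66.

\bibitem{CT} J.~A. Cuesta-Albertos and A.~Tuero-D\'{\i}az, A characterization for the solution of the Monge--Kantorovich mass transference problem, \emph{Statist. Probab. Lett.} \textbf{16} (1993), 147--152.

\bibitem{DD} D.~Dereudre and R.~Digneaux, Rigidity of one-dimensional point processes via optimal transport, arXiv:2510.17257 (2025).

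\bibitem{HHP} C.~Hoffman, A.~E. Holroyd and Y.~Peres, A stable marriage of Poisson and Lebesgue, \emph{Ann. Probab.} \textbf{34} (2006), 1241--1272.

\bibitem{HP} A.~E. Holroyd and Y.~Peres, Extra heads and invariant allocations, \emph{Ann. Probab.} \textbf{33} (2005), 31--52.

\bibitem{H} M.~Huesmann, Optimal transport between random measures, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016), 196--232.

\bibitem{HM} M.~Huesmann and B.~M\"uller, Transportation of random measures not charging small sets, arXiv:2303.00504 (2023).

\bibitem{HS} M.~Huesmann and K.-T. Sturm, Optimal transport from Lebesgue to Poisson, \emph{Ann. Probab.} \textbf{41} (2013), 2426--2478.

\bibitem{HW} M.~Huesmann and A.~Wachtel, Asymptotic transportation cost of the optimal matching subject to different boundary conditions, arXiv:2611.17066 (2026).

\bibitem{KM} J.~Korman and R.~J. McCann, Insights into capacity-constrained optimal transport, \emph{Proc. Natl. Acad. Sci. USA} \textbf{110} (2013), 10064--10067.

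\bibitem{LT} G.~Last and H.~Thorisson, Invariant transports of stationary random measures and mass-stationarity, \emph{Ann. Probab.} \textbf{37} (2009), 790--813.

\end{thebibliography}

\end{document}
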